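\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dvg}{div}

\title[Total dissipation by a two-mode solution of Navier-Stokes equations]
{Total dissipation due to advection by a two-mode solution of randomly forced Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofmanov\'a, Pappalettera, Zhu and Zhu proved that a solution of randomly forced Navier-Stokes equations with large friction can dissipate all the energy of a passive scalar in finite time, whatever the initial condition and the viscosity. We give a short and elementary proof. The noise acts in turn on two fixed shear flows, which makes the velocity field explicit, and the dissipation is deduced path by path from the Riemann-Lebesgue lemma. The exceptional null set depends neither on the initial condition nor on the viscosity, and the friction may be of any size or absent. With one more lemma, the proof covers Leray-Hopf solutions of the advected Navier-Stokes equations in two and three dimensions.
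\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stirred fluid evens out differences of temperature or concentration much faster than molecular diffusion alone. The standard model for such a quantity $\rho$ is
\begin{align}\label{eq:scalar}
\partial_t\rho+v\cdot\nabla\rho=\nu\Delta\rho
\end{align}
on the torus $\T^d=(\R/\Z)^d$, $d\in\{2,3\}$. Here $v$ is a given divergence-free velocity field, $\nu>0$, and $\rho_0\in L^2$ has zero mean. As long as $v$ stays bounded, the solution satisfies
\begin{align}\label{eq:balance}
\|\rho_t\|_{L^2}^2+2\nu\int_0^t\|\nabla\rho_s\|_{L^2}^2\,ds=\|\rho_0\|_{L^2}^2 .
\end{align}
The dissipation is called \emph{anomalous} if the energy lost before time $1$ does not tend to zero with $\nu$, and \emph{total} if $\|\rho_t\|_{L^2}\to0$ as $t\uparrow1$. Total dissipation for every $\nu$ is the most extreme anomaly, since the loss then equals $\|\rho_0\|_{L^2}^2$ however small $\nu$ is.

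By backward uniqueness, a field with this property cannot be bounded up to $t=1$, see \cite[Section 2]{R24}. Hofmanov\'a, Pappalettera, Zhu and Zhu \cite{HPZZ} showed that it can nevertheless solve the Navier-Stokes equations with friction and a white-in-time force. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main results}

The equation for $v$ is that of \cite{HPZZ}, with two Brownian motions in place of a general countable family:
\begin{align}\label{eq:v}
\begin{cases}
dv+(v\cdot\nabla)v\,dt+\nabla p_v\,dt
=\Delta v\,dt-\varepsilon^{-1}v\,dt+\varepsilon^{-1}\sum_{j=1}^2\sigma_j\,dW^j,\\
\dvg v=0 .
\end{cases}
\end{align}
Throughout, $W^1,W^2$ are independent standard Brownian motions on an arbitrary filtered probability space. Weak solutions of the advected equations are understood as in \cite{HPZZ}, except that no measurability in $\omega$ is required, see Definition~\ref{def:sol}.

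\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$ and let $\{\varepsilon_q\}_{q\ge0}$ be any sequence of positive numbers. There are times $0=t_0<t_1<\cdots$ converging to $1$ and deterministic fields $\sigma_1,\sigma_2$, smooth and divergence-free in space and piecewise constant in time, with the following property. For $\varepsilon=\varepsilon_q$ on $(t_q,t_{q+1}]$, equation \eqref{eq:v} has an adapted solution with $v_0=0$ and paths in $C([0,1),C^\infty(\T^d))$, and there is an event $\Omega_0$ of probability one on which
\begin{align*}
\lim_{t\uparrow1}\|\rho_t\|_{L^2}=0
\end{align*}
for every $\nu>0$, every zero-mean $\rho_0\in L^2$ and every weak solution $\rho$ of \eqref{eq:scalar}.
\end{thm}

In particular $v\in C_w([0,1),L^2)\cap L^2_{loc}([0,1),H^1)$, so any choice $\varepsilon_q\to0$ gives \cite[Theorem 1.1]{HPZZ}. In that theorem the null set may depend on $(\rho_0,\nu)$. Here it does not, and a single realization $v(\omega)$, $\omega\in\Omega_0$, works for all data at once. This strengthens \cite[Corollary 1.2]{HPZZ}.

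The construction is insensitive to the linear terms in \eqref{eq:v}. The second case of the next statement contains \cite[Theorem 1.3]{HPZZ}.

\begin{thm}\label{thm:variants}
Theorem~\ref{thm:main} remains true if the friction term $-\varepsilon^{-1}v\,dt$ is deleted from \eqref{eq:v}. It also remains true if \eqref{eq:v} is replaced by the Ornstein-Uhlenbeck equation
\begin{align}\label{eq:OU}
dv=-\varepsilon^{-1}v\,dt+\varepsilon^{-1}\sum_{j=1}^2\sigma_j\,dW^j .
\end{align}
In all cases, almost surely $v\in C^\beta_{loc}([0,1),C^\infty(\T^d))$ for every $\beta<1/2$.
\end{thm}

Finally, the passive scalar can be replaced by a solution of
\begin{align}\label{eq:NS}
\partial_tu+(u\cdot\nabla)u+(v\cdot\nabla)u+\nabla p=\nu\Delta u,\qquad \dvg u=0 .
\end{align}

\begin{thm}\label{thm:NS}
The fields in Theorems~\ref{thm:main} and \ref{thm:variants} can be chosen so that, on the same event $\Omega_0$, we have $\lim_{t\uparrow1}\|u_t\|_{L^2}=0$ for every $\nu>0$ and every zero-mean Leray-Hopf solution $u$ of \eqref{eq:NS}.
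\end{thm}

This contains \cite[Theorem 1.4]{HPZZ} and the dissipation statements in \cite[Theorem 1.5, Corollary 1.6]{HPZZ}. For $d=3$ it applies to all Leray-Hopf solutions, whether or not they are realizations of an adapted process.

\subsection{Known deterministic results}

Velocity fields with anomalous dissipation were constructed in \cite{DEIJ22,CCS23,AV25}, and among weak solutions of the Euler equations in \cite{BSW23}. The field of \cite{HCR25} dissipates all the energy of every zero-mean initial condition in the limit $\nu\to0$. These fields are bounded, so they cannot give total dissipation at fixed $\nu$.

Closer to the present paper is the theory of relaxation enhancement of Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ08}, made quantitative in \cite{FI19,CZDE20}. Rowan \cite{R24} showed by a short argument that every relaxation enhancing flow gives total dissipation once it is suitably accelerated. He takes such a flow as an input, and the accelerated flow is not required to solve \eqref{eq:v}.

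A shear flow enhances the dissipation only of those modes which vary along its streamlines \cite{BCZ17}. Alternating two shears is a classical remedy \cite{P94}; see \cite{He25,GHT26} for slowly alternating ones. Koike, Nersesyan, Rissel and Tucsnak \cite{KNRT25} obtain relaxation enhancement from controlled Euler equations. In one of their results the fluid is steered to a large shear and the force is then switched off, as it will be here.

\subsection{Known stochastic results}

Transport noise on high Fourier modes acts like an additional viscosity \cite{G20,FGL24}. This effect has been used to produce anomalous dissipation \cite{A24}, and it has a counterpart for Ornstein-Uhlenbeck velocities \cite{P22}. A criterion for enhanced dissipation by general transport noise is given in \cite{CZHV25}. For stochastic Navier-Stokes equations with a fixed forcing, mixing and enhanced dissipation are studied in \cite{BBPS21,CR24}, and mixing by randomized ABC flows is proved in \cite{CZNF24}.

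The only proof of total dissipation for \eqref{eq:v} that we know of is the one in \cite{HPZZ}. There the noise occupies larger and larger Fourier shells, and $v$ is split into a Gaussian part and a nonlinear remainder. Large friction brings $v$ close to a transport noise. The additional viscosity is then recovered by adding correctors to the advected quantity and estimating the resulting error terms in a negative Sobolev space.

\subsection{Our contribution}

We choose the noise so that there is no nonlinear remainder, and we make no comparison with transport noise. Correctors, stochastic estimates on $\rho$ and a Galerkin construction of $v$ are then unnecessary. What remains is one deterministic lemma on a fast shear, an orthogonality argument at the switching times, and two bounds on the variance of a real Gaussian variable.

Several ingredients are borrowed. The scheme of increasingly strong forcing on shrinking intervals, closed by the Borel-Cantelli lemma, comes from \cite{HPZZ}; compare also \cite{R24}. Our exact solutions are ABC flows \cite{DFGHMS86} and their planar analogues, and it is well known that forcing planar modes of equal length gives an Ornstein-Uhlenbeck process, see \cite{HM06}. Lemma~\ref{lem:fast} is a version of the comparison with the inviscid evolution in \cite{CKRZ08}, carried out on test functions, and the use of the RAGE theorem in Section~\ref{ssec:leray} also follows \cite{CKRZ08}. Our contribution is to combine them into a pathwise proof that works for \eqref{eq:v}, where the force cannot be used to stop one shear before the next one starts. No result on mixing or enhanced dissipation is assumed.

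The theorems of \cite{HPZZ} assert the existence of a suitable noise, and we use this freedom. Our argument says nothing about the particular high-mode noise of that paper. We also do not compute the size of our noise or a rate of dissipation.

\subsection{Organization of the paper}

Section~\ref{sec:ideas} introduces the noise, solves \eqref{eq:v} and explains the mechanism. Section~\ref{sec:det} proves a deterministic criterion for total dissipation, and Section~\ref{sec:random} checks that it holds almost surely. Section~\ref{ssec:leray} is needed only for Theorem~\ref{thm:NS}.

\section{Main ideas of the construction}\label{sec:ideas}

\subsection{Structure of the noise}\label{ssec:noise}

For $d=3$ let
\begin{align*}
b_1(x):=(0,\ \sin2\pi x_1,\ \cos2\pi x_1),\qquad
b_2(x):=(\sin2\pi x_2,\ 0,\ -\cos2\pi x_2).
\end{align*}
For $d=2$ delete the third components. The field $b_j$ depends only on $x_j$ and its $j$-th component vanishes, so $\dvg b_j=0$ and $(b_j\cdot\nabla)b_j=0$. Moreover $\Delta b_j=-4\pi^2b_j$ and
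\begin{align*}
(b_1\cdot\nabla)b_2+(b_2\cdot\nabla)b_1
&=2\pi\,(\sin2\pi x_1\cos2\pi x_2,\ \cos2\pi x_1\sin2\pi x_2,\ 0)\\
&=-\nabla(\cos2\pi x_1\cos2\pi x_2).
\end{align*}
Thus the nonlinearity is a gradient on the span of $b_1,b_2$. Take $\sigma_j(x,t):=\varepsilon(t)g_j(t)b_j(x)$ with deterministic step functions $g_j$. Then
\begin{align}\label{eq:ansatz}
v:=X^1b_1+X^2b_2,\qquad p_v:=X^1X^2\cos2\pi x_1\cos2\pi x_2
\end{align}
solves \eqref{eq:v} as soon as
\begin{align}\label{eq:X}
dX^j=-\lambda X^j\,dt+g_j\,dW^j,\qquad X^j_0=0,
\end{align}
with $\lambda=4\pi^2+\varepsilon^{-1}$. Without friction take $\lambda=4\pi^2$, and for \eqref{eq:OU} take $\lambda=\varepsilon^{-1}$. In each case $\lambda$ equals a constant $\lambda_q>0$ on $(t_q,t_{q+1}]$, and the numbers $\lambda_q$ are known before the times $t_q$ are chosen.

For $q\ge1$ we write
\begin{align*}
I_q:=[t_q,t_{q+1}],\qquad h_q:=\tfrac12(t_{q+1}-t_q),\qquad m_q:=t_q+h_q .
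\end{align*}
The two modes are forced in turn, each time during the first half of $I_q$ and with an intensity $\theta_q>0$:
\begin{align}\label{eq:g}
g_j:=\sum_{q\ge1,\ q\equiv j\ (\mathrm{mod}\ 2)}\theta_q\,\mathbf 1_{(t_q,m_q]} .
\end{align}
Let $P_j$ be the average over all space variables other than $x_j$. It is the orthogonal projection in $L^2$ onto the functions of $x_j$. From now on \emph{the indices of $b$, $P$, $X$ and $g$ are read modulo $2$}. Thus $X^qb_q$ is the shear forced during $I_q$, and $X^{q+1}b_{q+1}$ is what is left of the previous one.

\subsection{Two incompatible constraints}

We describe the argument informally. Suppose that $\|\rho_t\|_{L^2}^2$ decreases to a limit $E$. If $\theta_q$ is large, the shear $X^qb_q$ is very fast on the second half of $I_q$. It sends $\rho-P_q\rho$ to high frequencies, where there is little room for energy because $\int_0^1\|\nabla\rho\|_{L^2}^2\,dt$ is finite. So at some time in $I_q$ nearly all the energy is in $P_q\rho$.

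On the other hand, this shear does not appear in the equation for $P_q\rho$, however fast it is. The other shear has little effect if $I_q$ is short. Hence $\|P_q\rho\|_{L^2}^2$ is close to $E$ on the whole of $I_q$. At the common endpoint of $I_q$ and $I_{q+1}$, the orthogonal functions $P_1\rho$ and $P_2\rho$ then both have energy close to $E$. This gives $2E\le E$, that is, $E=0$.

\section{Total dissipation by alternating shear flows}\label{sec:det}

This section is deterministic. Its aim is the following criterion.

\begin{prop}\label{prop:criterion}
There are numbers $K(h,\lambda,\eta)\ge1$, defined for $h,\lambda,\eta>0$, with the following property. Let $0<t_1<t_2<\cdots$ converge to $1$, let $\lambda_q>0$, and let $X^1,X^2:[0,1)\to\R$ be continuous. Assume that
\begin{itemize}
\item[(i)] for all large $q$ we have $X^q_t=X^q_{m_q}e^{-\lambda_q(t-m_q)}$ on $[m_q,t_{q+1}]$ and $|X^q_{m_q}|\ge K(h_q,\lambda_q,1/q)$;
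\item[(ii)] $\sum_{q\ge1}\int_{I_q}|X^{q+1}_t|^4\,dt<\infty$.
\end{itemize}
Then, for $v=X^1b_1+X^2b_2$ and every $\nu>0$, all zero-mean weak solutions of \eqref{eq:scalar} and all zero-mean Leray-Hopf solutions of \eqref{eq:NS} tend to zero in $L^2$ as $t\uparrow1$.
\end{prop}

We treat both equations together and call the unknown $u$. In the \emph{scalar case} $H$ is the space of zero-mean $L^2$ functions, and in the \emph{vector case} it is the space of zero-mean, divergence-free $L^2$ fields. Solutions are real, but test functions may be complex. We write $\langle f,g\rangle=\int f\cdot\bar g\,dx$, $\|\cdot\|$ for the $L^2$ norm, $\|f\|_{H^{-1}}=\|(-\Delta)^{-1/2}f\|$, and $\Pi$ for the orthogonal projection onto $H$.

A \emph{mode} is an element of the Fourier basis of $H$. In the scalar case the modes are $e_k=e^{2\pi ik\cdot x}$, $k\in\Z^d\setminus\{0\}$. In the vector case they are $ae_k$, with $a$ in a fixed orthonormal basis of $k^\perp$. Each mode $f$ satisfies $P_jf=f$ or $P_jf=0$, and $P_1P_2=0$ on $H$.

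\begin{definition}\label{def:sol}
Put $w:=v$ in the scalar case and $w:=v+u$ in the vector case. A weak solution of \eqref{eq:scalar}, respectively a Leray-Hopf solution of \eqref{eq:NS}, is a function $u\in C_w([0,1),H)\cap L^2([0,1),H^1)$ with two properties. First,
\begin{align*}
\langle u_t,f_t\rangle-\langle u_s,f_s\rangle
=\int_s^t\langle u,\partial_tf+w\cdot\nabla f+\nu\Delta f\rangle
\end{align*}
for all $0\le s<t<1$ and all smooth $f$ with $f_t\in H$ at all times. Second, there is a set $\mathcal T\subset[0,1)$ of full measure, containing $0$, such that
\begin{align}\label{eq:energy}
\|u_t\|^2+2\nu\int_s^t\|\nabla u\|^2\le\|u_s\|^2\qquad\text{for } s\in\mathcal T,\ s<t<1 .
\end{align}
\end{definition}

Almost every path of a solution in the sense of \cite[Definitions 4.2 and 4.3]{HPZZ} has these properties. Our $v$ is bounded on compact subintervals of $[0,1)$, so in the scalar case standard parabolic theory gives exactly one solution, which satisfies \eqref{eq:balance} and is adapted when $v$ is. We shall not need this fact.

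\subsection{One fast shear}

Fix $j\in\{1,2\}$. We begin with the inviscid evolution of a mode, which will serve as a test function.

\begin{lem}\label{lem:mix}
Let $f$ be a mode with $P_jf=0$. There is a smooth function $\phi$ on $\R\times\T^d$, with $\phi_s\in H$ for all $s$, such that
\begin{align*}
\phi_0=f,\qquad \partial_s\phi_s=\Pi(b_j\cdot\nabla\phi_s),\qquad \inf_{s>0}\|\phi_s\|_{H^{-1}}=0 .
\end{align*}
\end{lem}

\begin{proof}[Proof in the scalar case]
Let $k$ be the wave vector of $f$, and let $\ell$ be $k$ with its $j$-th entry replaced by zero. Then $\ell\ne0$ because $P_jf=0$, and for some $\alpha\in\R$
\begin{align}\label{eq:U}
U(x_j):=\ell\cdot b_j(x)=|\ell|\sin(2\pi x_j+\alpha).
\end{align}
The function $\phi_s:=e^{2\pi isU(x_j)}e_k$ has zero mean and solves $\partial_s\phi=b_j\cdot\nabla\phi$. Each of its Fourier coefficients vanishes or has the form $\int_\T e^{2\pi i(ny+sU(y))}dy$ with $n\in\Z$. Substitute $z=U(y)$ on the two arcs where $U$ is monotone. The integral becomes the Fourier transform of an $L^1$ function, so it tends to zero as $s\to\infty$ by the Riemann-Lebesgue lemma. Since $\|\phi_s\|=1$, it follows that $\|\phi_s\|_{H^{-1}}\to0$.
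\end{proof}

The vector case is proved in Section~\ref{ssec:leray}. Next we consider transport by a shear $Z_tb_j$, with all other terms collected in a flux $G$. That is, we assume
\begin{align}\label{eq:flux}
\langle u_t,f_t\rangle-\langle u_s,f_s\rangle
=\int_s^t\Big(\langle u,\partial_tf+Z\,b_j\cdot\nabla f\rangle+\langle G,\nabla f\rangle\Big)
\end{align}
for all $s<t$ in a given interval and all test functions $f$ as in Definition~\ref{def:sol}.

\begin{lem}\label{lem:fast}
For all $h,\lambda,\eta>0$ there is $K=K(h,\lambda,\eta)\ge1$ with the following property. Let $u\in C_w([0,h],H)$ and $G$ satisfy \eqref{eq:flux} on $[0,h]$ with $Z_t=Ae^{-\lambda t}$ and $|A|\ge K$. If
\begin{align*}
\sup_{t\in[0,h]}\|u_t\|\le1,\qquad \int_0^h\big(\|\nabla u_t\|+\|G_t\|_{L^1}\big)\,dt\le1,
\end{align*}
then $\int_0^h\|u_t-P_ju_t\|\,dt\le\eta h$.
\end{lem}

\begin{proof}
Translation by $1/2$ in $x_j$ changes the sign of $b_j$, so we may assume $A>0$. Fix a mode $f$ with $P_jf=0$, take $\phi$ from Lemma~\ref{lem:mix}, and let $D>0$. Put
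\begin{align*}
C_D:=\max_{0\le s\le D}\|\nabla\phi_s\|_{L^\infty},\qquad \delta:=De^{\lambda h}/A,
\end{align*}
and let $A$ be so large that $\delta<h$. We have $Z\ge D/\delta$ on $[0,h]$. Hence for each $t\in[\delta,h]$ there is a unique $\tau(t)\in[t-\delta,t)$ with $\int_{\tau(t)}^tZ=D$, and $\tau'(t)=Z_t/Z_{\tau(t)}\ge e^{-\lambda h}$.

Apply \eqref{eq:flux} on $[\tau(t),t]$ to the test function $s\mapsto\phi_{\zeta(s)}$, where $\zeta(s):=\int_s^tZ$. Its time derivative is $-Z\,\Pi(b_j\cdot\nabla\phi_\zeta)$. Since $u$ takes values in $H$, the first term under the integral vanishes, and we get
\begin{align*}
|\langle u_t,f\rangle|\le\|\nabla u_{\tau(t)}\|\,\|\phi_D\|_{H^{-1}}+C_D\int_{t-\delta}^t\|G_s\|_{L^1}\,ds .
\end{align*}
Integrate over $[\delta,h]$, and use $|\langle u_t,f\rangle|\le1$ on $[0,\delta]$. This gives
\begin{align}\label{eq:onemode}
\int_0^h|\langle u_t,f\rangle|\,dt\le e^{\lambda h}\|\phi_D\|_{H^{-1}}+(C_D+1)\frac{De^{\lambda h}}{A}.
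\end{align}
The right-hand side does not involve $u$ or $G$. It is as small as we wish if we first choose $D$ by Lemma~\ref{lem:mix} and then take $A$ large enough.

Now let $N:=2/(\eta h)$, and let $F$ be the finite set of modes with $P_jf=0$ and wave vector $|k|\le N$. Then
\begin{align*}
\|u_t-P_ju_t\|\le N^{-1}\|\nabla u_t\|+\sum_{f\in F}|\langle u_t,f\rangle| .
\end{align*}
The integral of the first term is at most $\eta h/2$. By \eqref{eq:onemode}, so is the integral of the sum, once $A$ exceeds a threshold depending only on $h,\lambda,\eta$.
\end{proof}

\subsection{Dissipation}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $K$ be the largest of the thresholds given by Lemma~\ref{lem:fast} for $j=1,2$ in the scalar and vector cases. (For the assertion about \eqref{eq:scalar}, the scalar thresholds suffice.) Let $u$ be a solution, and put
\begin{align*}
M:=1+\|u_0\|,\qquad E:=\inf_{s\in\mathcal T}\|u_s\|^2 .
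\end{align*}
By \eqref{eq:energy} we have $\|u_t\|\le M$ and
\begin{align}\label{eq:limsup}
\limsup_{t\uparrow1}\|u_t\|^2\le E,
\end{align}
so it is enough to prove $E=0$.

\emph{Step 1: the flux is small.} On $I_q$, equation \eqref{eq:flux} holds for the shear $X^qb_q$ with
\begin{align*}
G:=u\otimes r-\nu\nabla u,\qquad r:=w-X^qb_q .
\end{align*}
Here $r=X^{q+1}b_{q+1}$ in the scalar case and $r=X^{q+1}b_{q+1}+u$ in the vector case. In both cases $\|r\|\in L^4(t_1,1)$ by (ii). The function $P_q|u|^2$ depends on one variable, so it is bounded by its integral plus the $L^1$ norm of its derivative:
\begin{align*}
P_q|u|^2\le\|u\|^2+2\|u\|\,\|\nabla u\|\le3M\|\nabla u\| .
\end{align*}
Together with $|P_q(u\otimes r)|^2\le P_q|u|^2\,P_q|r|^2$, this yields the first of the bounds
\begin{align*}
\|P_qG\|\le(3M\|\nabla u\|)^{1/2}\|r\|+\nu\|\nabla u\|,\qquad
\|G\|_{L^1}\le M\|r\|+\nu\|\nabla u\| .
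\end{align*}
The second is the Cauchy-Schwarz inequality. Both right-hand sides belong to $L^2(t_1,1)$, as does $\|\nabla u\|$. Therefore
\begin{align*}
\gamma_q:=\int_{I_q}\Big(\|\nabla u\|+\|G\|_{L^1}+\|P_qG\|\,\|\nabla u\|\Big)dt\longrightarrow0 .
\end{align*}

\emph{Step 2: at some time in $I_q$, nearly all the energy is in $P_qu$.} Let $q$ be so large that (i) holds and $\gamma_q\le1$. Equation \eqref{eq:flux} is linear in the pair $(u,G)$, so Lemma~\ref{lem:fast} applies to $(u/M,G/M)$ on $[m_q,t_{q+1}]$. The average of $\|u-P_qu\|$ over this interval is thus at most $M/q$. Since $\mathcal T$ has full measure, there is $s_q\in\mathcal T\cap I_q$ with $\|u_{s_q}-P_qu_{s_q}\|\le M/q$, and hence
\begin{align*}
\|P_qu_{s_q}\|^2\ge E-M^2/q^2 .
\end{align*}

\emph{Step 3: the energy of $P_qu$ is nearly constant on $I_q$.} If $f$ is a mode with $P_qf=f$, then $b_q\cdot\nabla f=0$. By \eqref{eq:flux}, the function $\langle u,f\rangle$ is absolutely continuous on $I_q$ with derivative $\langle G,\nabla f\rangle=\langle P_qG,\nabla f\rangle$. Let $u^N$ be the truncation of $P_qu$ to wave vectors $|k|\le N$. Summing over its modes, we find
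\begin{align*}
\Big|\frac{d}{dt}\|u^N\|^2\Big|=2\,\big|\mathrm{Re}\,\langle P_qG,\nabla u^N\rangle\big|\le2\|P_qG\|\,\|\nabla u\| .
\end{align*}
Integrate between $s_q$ and $t$, and let $N\to\infty$. By Step 2,
\begin{align}\label{eq:lower}
\|P_qu_t\|^2\ge E-M^2/q^2-2\gamma_q\qquad\text{for all }t\in I_q .
\end{align}

\emph{Step 4: the switching times.} The time $t_{q+1}$ lies in both $I_q$ and $I_{q+1}$. Since $P_1P_2=0$ on $H$, inequality \eqref{eq:lower} for $q$ and for $q+1$ gives
\begin{align*}
\|u_{t_{q+1}}\|^2\ge\|P_1u_{t_{q+1}}\|^2+\|P_2u_{t_{q+1}}\|^2\ge2E-o(1)\qquad\text{as }q\to\infty .
\end{align*}
By \eqref{eq:limsup} we conclude that $2E\le E$, so $E=0$.
\end{proof}

\subsection{The Leray projection}\label{ssec:leray}

In the vector case, $\Pi$ prevents us from writing $\phi$ explicitly. We replace the Riemann-Lebesgue lemma by the classical RAGE theorem \cite[Theorem XI.115]{RS79}, in the following form. If $T$ is a bounded self-adjoint operator without eigenvalues on a Hilbert space and $C$ is a compact operator, then for every vector $f$
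\begin{align}\label{eq:RAGE}
\lim_{S\to\infty}\frac1S\int_0^S\|Ce^{isT}f\|^2\,ds=0 .
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:mix} in the vector case]
Define $\ell\neq0$ and $U$ as in \eqref{eq:U}. Let $H_\ell$ be the closed subspace of $H$ consisting of the fields $\psi(x_j)e_\ell$; it contains $f$. On $H_\ell$ we have $\Pi(b_j\cdot\nabla)=2\pi iT$, where $T$ is multiplication by $U$ followed by $\Pi$. The operator $T$ is self-adjoint on $H_\ell$ and bounded in every Sobolev norm. So $\phi_s:=e^{2\pi isT}f$ is smooth and solves the required equation. By \eqref{eq:RAGE} with $C=(-\Delta)^{-1/2}$, it remains to show that $T$ has no eigenvalues.

Suppose that $\psi e_\ell\in H_\ell$ and $T(\psi e_\ell)=c\,\psi e_\ell$ with $c\in\R$. Put $V:=U-c$. Then $\Pi(V\psi e_\ell)=0$, that is,
\begin{align}\label{eq:eigen}
V\psi\,e_\ell=\nabla\big(p(x_j)e_\ell\big)\qquad\text{for some }p\in H^1(\T).
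\end{align}
Taking the product with $\ell$ gives $V\,\ell\cdot\psi=2\pi i|\ell|^2p$, so $p/V\in L^2(\T)$. As $p$ is continuous and $V$ is Lipschitz, $p$ vanishes at every zero of $V$. Incompressibility reads $\psi_j'=-2\pi i\,\ell\cdot\psi$, so $\psi_j\in H^1(\T)$. Multiplying \eqref{eq:eigen} by $\overline{\psi e_\ell}$, we obtain
\begin{align*}
V|\psi|^2=p'\,\overline{\psi_j}+2\pi i\,p\,\ell\cdot\overline{\psi}=\big(p\,\overline{\psi_j}\big)' .
\end{align*}
The function $V$ has at most two zeros. Each component of $\{V\ne0\}$ is either the whole circle or an arc at whose ends $p=0$. The integral of $V|\psi|^2$ over such a component therefore vanishes. Since $V$ has a strict sign there, $\psi=0$ almost everywhere.
\end{proof}

\section{Total dissipation by the randomly forced flow}\label{sec:random}

It remains to choose the parameters of Section~\ref{ssec:noise}. We take $I_q$ so short that the earlier forcing is negligible on it, and then $\theta_q$ so large that the new shear is fast with high probability.

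\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:variants} and \ref{thm:NS}]
Let $\lambda_q$ be as in Section~\ref{ssec:noise} and $K$ as in Proposition~\ref{prop:criterion}. For $q=1,2,\dots$ define, in this order,
\begin{align*}
R_q:=1+\sum_{1\le n<q}\theta_n^2,\qquad
h_q:=\frac{2^{-q-2}}{R_q^{2}},\qquad
K_q:=K(h_q,\lambda_q,1/q),\qquad
\theta_q:=\frac{2^qK_q\,e^{\lambda_qh_q}}{\sqrt{h_q}} .
\end{align*}
Then set $t_0:=0$ and $t_q:=1-2\sum_{n\ge q}h_n$ for $q\ge1$. We have $t_1\ge1/2$, $t_q\uparrow1$, and $t_{q+1}-t_q=2h_q$ for $q\ge1$. With $g_j$ given by \eqref{eq:g}, the solution of \eqref{eq:X} is the adapted, centered Gaussian process
\begin{align*}
X^j_t=\int_0^te^{-\int_s^t\lambda}\,g_j(s)\,dW^j_s,\qquad
\EE|X^j_t|^2=\int_0^te^{-2\int_s^t\lambda}\,g_j(s)^2\,ds .
\end{align*}
On compact subintervals of $[0,1)$ the functions $\lambda$ and $g_j$ have finitely many steps. So the paths of $X^j$, like those of $W^j$, are locally $\beta$-H\"older for every $\beta<1/2$. By Section~\ref{ssec:noise}, the field \eqref{eq:ansatz} solves the relevant equation and has the stated regularity. We check the two hypotheses of Proposition~\ref{prop:criterion}.

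There is no forcing on $(m_q,t_{q+1}]$, so $X^q_t=X^q_{m_q}e^{-\lambda_q(t-m_q)}$ there. The variance of $X^q_{m_q}$ is at least $\theta_q^2h_qe^{-2\lambda_qh_q}=4^qK_q^2$. Since the standard Gaussian density is less than $1/2$,
\begin{align*}
\PP\big(|X^q_{m_q}|<K_q\big)\le2^{-q}.
\end{align*}
By the Borel-Cantelli lemma, (i) holds almost surely.

Up to time $t_{q+1}$, the process $X^{q+1}$ has been forced only on intervals $I_n$ with $n<q$. Its variance on $I_q$ is therefore at most $R_q$, and its fourth moment is at most $3R_q^2$. Hence
\begin{align*}
\EE\sum_{q\ge1}\int_{I_q}|X^{q+1}_t|^4\,dt\le\sum_{q\ge1}6h_qR_q^2<\infty,
\end{align*}
and (ii) holds almost surely.

Let $\Omega_0$ be the event on which (i) and (ii) hold. It has probability one and is defined in terms of $X^1,X^2$ alone. For each $\omega\in\Omega_0$, Proposition~\ref{prop:criterion} gives total dissipation for all $\nu>0$ and all zero-mean solutions of \eqref{eq:scalar} and \eqref{eq:NS}.
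\end{proof}

\end{document}
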